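\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention*}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title{Derivation modules of finite projective dimension need not be free}
\author{Claude}
\date{Autonomous unpublished manuscript}

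\begin{document}

\begin{abstract}
We construct a normal Cohen--Macaulay complex threefold whose tangent sheaf has projective dimension one at a point. This disproves the Herzog--Vasconcelos conjecture in every dimension $\geq 3$. The threefold is a Hamiltonian deformation of the product of a cone with a line. Its vector fields are lifts of the four generators of a model whose free resolution is prescribed in advance.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two conjectures have shaped the homological study of vector fields on singular varieties. Let $S$ be a local ring of a variety in characteristic zero. The \emph{Zariski--Lipman conjecture} \cite{Lipman} predicts that $S$ is regular if $\Der(S)$ is free. The \emph{Herzog--Vasconcelos conjecture} (see \cite{MS,HM}) predicts that $\Der(S)$ is free if it has finite projective dimension.

The first one holds for graded rings \cite{Hochster}, complete intersections \cite{Kallstrom} and log canonical singularities \cite{Druel,GK}, but a recent preprint \cite{OAI} constructs a singular surface with free tangent sheaf. This leaves the second one open. It is automatic when $\operatorname{depth}S\leq 2$, by the Auslander--Buchsbaum formula, and further cases are due to Miranda-Neto and Souza \cite{MS} and to Holanda and Miranda-Neto \cite{HM}. We show that it fails in general:
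\begin{enumerate}
\item Theorem \ref{thm:main} gives a three-dimensional normal local domain $S$, essentially of finite type over $\C$, with a minimal free resolution $0\to S\to S^4\to\Der(S)\to0$.
\item Theorem \ref{thm:cone}, from which it is deduced, gives a deformed cone on which the obstruction to lifting four given vector fields vanishes.
\end{enumerate}
As in \cite{OAI}, we change the gluing of a punctured cone, we correct the obstructions by residues at finitely many points, and we algebraize at the end. No result of \cite{OAI} is used. Two new difficulties appear.
\begin{enumerate}
\item[a)] Non-freeness can only be seen in a family of surfaces. The leading terms of the vector fields then have to satisfy a differential equation in the parameter, which we solve in Lemma \ref{lem:model}.
\item[b)] The obstructions are too many to be computed. We show instead that those which cannot be altered by moving the cone are combinations of a degree and a length. We evaluate the two coefficients by letting the \emph{weights} of the variables vary, until the family becomes trivial (Proposition \ref{prop:rigid}).
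\end{enumerate}
The proof gives existence, not explicit equations.

Section \ref{sec:model} introduces the model and the obstruction. Section \ref{sec:main} states the results and proves that the obstruction can be made to vanish. Section \ref{sec:example} builds the counterexample.

\begin{convention*}
We work over $\C$. The letter $N$ denotes a large integer. Series in the parameter $s$ are handled coefficient by coefficient. We put $\partial=\partial/\partial s$ and $\mathbb D=\C((s))/\C[[s]]$, and $\res_s$ is the coefficient of $s^{-1}$. Forms are relative to $s$ unless $ds$ is written. For a \v Cech cochain $(u^0,u^1)$ we put $[u]=u^0-u^1$ and $\bar u=\frac12(u^0+u^1)$.
\end{convention*}

\section{A model and its deformations}\label{sec:model}

\subsection{The model}

\subsubsection{Differential polynomials and weight systems}
Let $(\LL,E)$ be the free differential algebra on generators $h,l,b$ and on eight generators $z_{ij}$ introduced below. Thus $\LL$ is the polynomial ring in the $E^kv$, for $v$ a generator and $k\geq0$. Let $\LL_J$ be the subring where $k\leq J$. We put
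\[ g=Eh,\qquad w=Eg,\qquad a=Eb,\qquad \Phi=w^9-l^9a .\]
We give $h,l,b,s,E$ the \emph{bidegrees} $(1,0),(0,1),(9,-9),(-4,1),(0,0)$. The first entry is called the \emph{first degree}.

\begin{definition}
A \emph{weight system} is a polynomial ring $B$ in finitely many variables, each with a bidegree and a weight $\geq0$. Its Euler derivation for the weights is written $E$. It comes with an $E$-equivariant morphism $\LL\to B$ that sends each generator $v$ to a sum of variables of the bidegree of $v$, the \emph{components} of $v$. Distinct generators have distinct components. The remaining variables are called \emph{auxiliary} and written $Y$. Only components of $l$ may have weight zero. We ask that $h$ and $b$ each have at least three components, with distinct weights.
\end{definition}

The variety $Z=\{g=\Phi=0\}\subset\operatorname{Spec}B$ is irreducible of codimension two. On an $E$-invariant subvariety of $Z$, all components of $h$ vanish and so does $la$. Such a subvariety therefore has codimension $\geq4$. We shall often use the following fact.
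\begin{itemize}
\item[$(*)$] If $E$ is not tangent to an irreducible subvariety, then $L_E+\mathrm{const}$ is injective on the local cohomology of forms at its generic point.
\end{itemize}
Indeed, this operator raises the pole order. In particular it is injective on $H^2_Z(\Omega^k_B)$. The same holds over $\LL$.

\subsubsection{A differential equation}

\begin{lemma}\label{lem:model}
There are bihomogeneous $\kappa,u,\sigma,\rho,a_1,\dots,a_9\in\LL[[s]]$, involving only $h,l,b$, with the following properties. At $s=0$ they vanish, except for $a_9=-a$. One has $\sigma\equiv s\bmod s^2$ and $\rho\in(l,w)^2$. Setting
\begin{gather*}
\ell=l+\kappa w^3,\qquad \mu=w^4/\ell,\qquad \DD=\partial+\mu E,\qquad \tilde g=g+\rho,\qquad \Delta=\tilde g-\sigma\mu w,\\
\Pi=w^9+a_1\ell w^8+\dots+a_9\ell^9=w^9+a_1\ell w^8+\ell^2\Upsilon,
\end{gather*}
one has in $\LL[1/l][[s]]$
\begin{equation}\label{eq:flow}
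\DD\Delta\in(\Pi),\qquad \DD(e^{-u}\Pi/\ell)=(E\mu+N\mu)\,e^{-u}\Pi/\ell .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=w/\ell$ and $P(t)=\Pi/\ell^9$, and denote $\partial$ by a prime. Then $\mu=w^3t$ and
\[ \DD\log\ell=w^2(\kappa't+t^2E\ell),\quad \DD t=w^2t^2(Ew-\kappa'-tE\ell),\quad E\mu=w^2(4tEw-t^2E\ell).\]
Hence $\DD P-\sum a_i't^{9-i}$ is a polynomial in $t$, whose quotient by $P$ has the form
\[ k+w^2\big((9Ew-9\kappa'+a_1E\ell)\,t-9t^2E\ell\big).\]
We require that the $a_i'$ cancel the remainder, that $u'=k$, and that
\[\kappa'=5Ew+a_1E\ell-(N+Eu)w.\]
This gives the second identity.

Let $\mathfrak M=(l,w)^2+\LL[[s]]\,\mu w$. Modulo $\Pi$, this module contains $\mu E\rho$, $\mu^2w=w^9/\ell^2$ and
\[ \DD(\mu w)=\frac{w^8}{\ell^2}(5Ew-\kappa')-\frac{w^9}{\ell^3}E\ell\equiv(N+Eu)\frac{w^9}{\ell^2}+\frac{\Upsilon}{\ell}E\ell .\]
So $\DD\Delta$ is congruent to $\rho'+(1-\sigma')\mu w$ plus an element of $\mathfrak M$ that vanishes at $s=0$. We choose $\sigma'$, and the derivatives of the coefficients of $\rho$ on $l^2,lw,w^2$, so that this sum is zero. Every $s$-derivative is now a polynomial in the unknowns and their $E$-derivatives. The system is solved by recursion on the power of $s$.
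\end{proof}

\subsubsection{The module $T$}
Let $T$ be the $\LL[[s]]$-module with generators $\xi_0,\dots,\xi_3$ and the single relation
\begin{equation}\label{eq:relation}
\sigma\xi_0+\tilde g\,\xi_1-w^4\xi_2-\ell\,\xi_3=0.
\end{equation}
We equip it with the \emph{anchor} $\xi_i\mapsto f_iE+c_i\partial$ given by
\begin{align*}
\xi_0&\mapsto-\ell\Upsilon E+(w^5+a_1\ell w^4)\partial,& \xi_1&\mapsto w^4E+\ell\,\partial,\\
\xi_2&\mapsto \tilde gE+\sigma w\,\partial,& \xi_3&\mapsto-\sigma\Upsilon E+(\tilde g+\sigma a_1w^4)\partial .
\end{align*}
It respects \eqref{eq:relation}. Two of its minors reduce to $\pm g^2$ and $\pm\Phi$ at $s=0$. Outside $Z$ it is therefore onto $\mathcal F=\langle E,\partial\rangle$, and its kernel is generated by
\[ D=e^{-u}\big(c_3\xi_0-\sigma w\Upsilon\xi_1+\ell\Upsilon\xi_2-c_0\xi_3\big).\]
The bidegrees of $\xi_0,\dots,\xi_3,D$ are $(9,-1),(4,0),(1,0),(5,-1),(10,-1)$.

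\begin{lemma}\label{lem:cochains}
There are bihomogeneous linear maps $\psi^0\colon T\to\LL[1/\Phi][[s]]$ and $\psi^1\colon T\to\LL[1/g][[s]]$ with $\psi^\bullet(D)=1$ and $[\psi](\xi_i)=f_iG_1+c_iG_2$, where
\[ \partial G_1=(E+N)G_2,\qquad G_1|_{s=0}=\Gamma:=\frac{l}{g\Phi}.\]
After inverting $l$, the classes of $G_1,G_2$ in $H^2_Z$ are those of $e^u\ell/(\Delta\Pi)$ and $-\mu G_1$.
\end{lemma}

\begin{proof}
Start from any two splittings. After inverting $l$, the module $T$ has a basis $\xi_1/\ell,v,v'$ with anchors $\DD$, $\Delta E$, $(\Pi/\ell)E$, and $D=e^{-u}((\Pi/\ell)v-\Delta v')$. This gives the last assertion. By \eqref{eq:flow}, the class of $\partial G_1-(E+N)G_2$, which is $(\DD+E\mu+N\mu)G_1$, vanishes after inverting $l$. Since $g,\Phi,l$ is a regular sequence, it vanishes already. Write this cocycle as $[k]$ and replace $\psi^\bullet(\xi_i)$ by $\psi^\bullet(\xi_i)-f_i\int_0^sk^\bullet$. A further correction of the same kind, independent of $s$, gives $G_1|_{s=0}=\Gamma$.
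\end{proof}

We put $K=\int_0^sG_2=\sum_{i\geq1}K_is^i$, so that $K_i$ has bidegree $(4i-10,1-i)$. For each power of $s$, the orders of the derivatives and poles in these data are bounded independently of $N$.

We finally change generators. For $i\neq1$ and each $j\geq 0$ such that the coefficient of $s^j$ in $c_i/\ell$ sits in first degree between $1$ and $9$, let $z_{ij}$ be a generator with the bidegree of that coefficient. \emph{From now on, for $i\ne1$, the letter $\xi_i$ stands for $\xi_i-(\sum_jz_{ij}s^j)\xi_1$}, and $f_iE+c_i\partial$ stands for its anchor. Note that $2i+j>0$ for the bidegree $(i,j)$ of every generator of $\LL$.

\subsection{Cones and the obstruction}

\begin{definition}
A \emph{cone} is a normal positively graded algebra $R$ of dimension two, with Euler field $E$, together with:
\begin{enumerate}
\item a generator $\omega$ of its canonical module with $L_E\omega=-N\omega$;
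\item an equivariant morphism $\LL\to R$ for which $g,\Phi$ is a system of parameters of the completion $\widehat R$.
\end{enumerate}
\end{definition}

Let $U$ be the punctured spectrum of $\widehat R$. The Grothendieck residue $\Res$ vanishes on coboundaries and on exact forms. Through $\Res(\,\cdot\,\omega)$, the space $H^1(U,\OO)$ is the graded dual of $R$, so it vanishes in weights $>N$. The form $\lambda=\iota_E\omega$ identifies $T_U/\OO E$ with $\OO$. Hence $H^1(U,T_U)$ vanishes in weights $>2N$.

In the cones that we deform, the class of $\Gamma$ has no component of weight $-N$, and those of $\Gamma$ and $K$ have none of weight $0$. We can then define
\[ H=E^{-1}\big((E+N)^{-1}\Gamma+K\big)\in H^1(U,\OO)[[s]],\qquad \iota_\theta\omega=-dH,\]
and a skew form on $R$:
\[ \Omega(r,r')=\sum_i\Omega_i(r,r')s^i=\Res\big(\theta(r)r'\omega\big)=\Res(dH\wedge r'dr).\]

Deform $U\times\operatorname{Spf}\C[[s]]$ over $\C[\epsilon]/\epsilon^3$ by gluing two charts with $\exp(\epsilon\theta)$. Let $\mathcal T$ be the sheaf of vector fields that lie in $\mathcal F$ modulo $\epsilon$, divided by $\epsilon^2\mathcal F$. It is flat over $\C[\epsilon]/\epsilon^2$, and $\mathcal T/\epsilon\mathcal T$ is an extension of $\mathcal F$ by $\OO$. Since
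\[\lambda([fE+c\partial,\theta])=f\,(E+N)EH+c\,\partial EH,\]
its class is $(G_1,G_2)$. So $\mathcal T/\epsilon\mathcal T\simeq T|_U$. (A precise isomorphism is fixed in the proof of Proposition \ref{prop:formula}.) The obstruction to lifting a section $\xi$ to $\mathcal T$ is a class $\delta\xi\in H^1(U,T)$, and
\begin{equation}\label{eq:leibniz}
\delta(r\xi)=r\,\delta\xi+\theta(r)\xi .
\end{equation}
Replacing the Hamiltonian $\epsilon H$ by $\epsilon H+\epsilon^2H'$ changes $\delta\xi_i$ by
\begin{equation}\label{eq:change}
-\big(f_i(E+N)+c_i\partial\big)(EH')\,D .
\end{equation}

\begin{definition}
Let $B$ be $\LL$ or a weight system. A \emph{test} over $B$ is a family $\varphi$ of four linear maps $\varphi^i\colon T\to B\otimes\mathbb D$. Put $n_i=\varphi^i(D)$, $\Psi=\sum n_if_i$ and $\Psi'=\sum n_ic_i$. The test is
\begin{enumerate}
\item \emph{admissible} if $(E-2N)\Psi+\partial\Psi'=0$;
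\item \emph{balanced} if $\varphi^i(\xi_j)$ has bidegree $\deg D+\deg\xi_j-\deg\xi_i-\deg s$.
\end{enumerate}
If $\LL\to R$ factors equivariantly through $B$, we put $\langle\delta,\varphi\rangle=\res_s\Res\sum\varphi^i(\delta\xi_i)\,\omega$.
\end{definition}

By integration by parts, \eqref{eq:change} changes $\langle\delta,\varphi\rangle$ by the pairing of $EH'$ with $(E-2N)\Psi+\partial\Psi'$. Admissible tests thus detect the part of $\delta$ that does not depend on $H'$. We call $\Omega_i(r,r')$ \emph{balanced} if $rr'$ has bidegree $(10-4i,i-1)$.

\section{Main results}\label{sec:main}

\subsection{The two main theorems}

\begin{theorem}\label{thm:main}
There is a normal Cohen--Macaulay local domain $S$ of dimension three, essentially of finite type over $\C$, with a minimal free resolution
\[0\longrightarrow S\longrightarrow S^4\longrightarrow\Der_\C(S)\longrightarrow0 .\]
\end{theorem}

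Taking products with affine spaces, we obtain:

\begin{corollary}
The Herzog--Vasconcelos conjecture fails for complex varieties of every dimension $\geq3$.
\end{corollary}

Theorem \ref{thm:main} is deduced in Section \ref{sec:example} from the next statement, in which $s$ has weight zero.

\begin{theorem}\label{thm:cone}
There are a constant $c$ and, for infinitely many $N$, a cone $R$ with homogeneous systems of parameters $(x,y)$ and $(x,y')$ of weights $\leq c$, such that:
\begin{enumerate}
\item The generators of $\LL$ map into $R_{>0}$. The terms of lowest weight of $\tilde g$ and $w-(\wt x)\tilde g$ are non-zero constant multiples of $x$ and $y$.
\item $H$ is polynomial in $s$ and has weights $\geq-c$. The rank of $\Omega$ at $s=0$ is its generic rank.
\item There are $H'$, polynomial in $s$ and of weights $\geq N-c$, and $r_{ij}\in R_{>0}[s]$ such that, for the Hamiltonian $\epsilon H+\epsilon^2H'$, the sections $\xi_i+\sum_jr_{ij}\xi_j$ lift to $\mathcal T$. On the charts $x\neq0$ and $y'\neq0$, the coefficient of $\epsilon^k$ in the lifts has weights $\geq kN-c$.
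\end{enumerate}
\end{theorem}

\subsection{A residue formula for the obstruction}

Let $B$ be a weight system, and let $N$ exceed the weights of all polynomials that occur. A \emph{class} is an element of $H^2_Z(\Omega^2_B)$. It is represented by a two-form with poles along $g\Phi=0$. The forms
\[\eta^0=(w^8dg-l^9db)/\Phi,\qquad \eta=\eta^1=dh/g\]
satisfy $\eta^\bullet(E)=1$. A form is \emph{basic} if $\iota_E$ kills it. A one-form is \emph{tame} if it is the sum of an exact form and an element of $B[1/g\Phi]\,d\LL$. If $\iota_E\beta$ is a polynomial without term of weight zero, we denote by $\beta^\flat$ the basic form $\beta-dE^{-1}\iota_E\beta$.

\begin{proposition}\label{prop:formula}
Let $\varphi$ be a balanced admissible test over $B$. There is a class of bidegree zero
\begin{equation}\label{eq:class}
\cc=\Gamma\,\eta\wedge\big((N-L_E)^{-1}\beta+\beta_0\big)^\flat+\sum_{i\geq1}K_i\,\eta\wedge\beta_i^\flat+\gamma
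\end{equation}
whose residue on every cone is $\langle\delta,\varphi\rangle$. Here:
\begin{enumerate}
\item $\beta$ has no pole, and $\iota_E\beta_i$ is a polynomial of first degree $10-4i$;
\item $\beta$ and the $\beta_i$ are tame, and $\gamma\in B[1/g\Phi]\,d\LL\wedge d\LL$;
\item if $\varphi$ is defined over $\LL$, so are $\beta,\beta_i,\gamma$.
\end{enumerate}
A balanced $\Omega_i(r,r')$ is the residue of \eqref{eq:class} with $r'dr$ in place of $\beta$ (if $i=0$) or of $\beta_i$ (if $i\geq1$), the other forms being zero.
\end{proposition}

\begin{proof}
We use the charts $\Phi\neq0$ and $g\neq0$, and write $\equiv$ for equality of residues. Represent $\theta$ by $\iota_\theta\omega=-\Theta=-\sum\Theta_is^i$, with $\Theta_i(E)=K_i$ for $i\geq1$. Then $(E+N)\Theta_0(E)=\Gamma+[k]$ for some cochain $k$ independent of $s$. We identify $\mathcal T/\epsilon\mathcal T$ with $T$ through the splittings $\psi^\bullet(\xi_i)+f_ik^\bullet$. Since $d\Theta$ is a coboundary, $\Theta\wedge\beta\equiv\Theta(E)\,\eta\wedge\beta^\flat$ whenever $\beta^\flat$ is defined. Together with $\Theta_0\wedge(N-L_E)\beta\equiv(N+L_E)\Theta_0\wedge\beta$, this proves the assertion on $\Omega_i$.

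\smallskip\noindent\textbf{Step 1: A first formula.} Suppose for the moment that $k=0$. Put $\psi_i^\bullet=\psi^\bullet(\xi_i)$ and $\nu_i^\bullet=-\psi_i^\bullet\eta^\bullet$, and define vector fields $V_i^\bullet$ on the charts of $U$ by $\iota_{V_i^\bullet}\omega=\nu_i^\bullet$. The map $\varphi^i-n_i\psi^\bullet$ factors through $\mathcal F$. Extend it to a one-form $\vartheta_i^\bullet$, a combination of $\eta^\bullet$ and $ds$.

Writing $\xi_i$ also for its anchor, the local lifts are $\xi_i+\epsilon V_i^\bullet$, and the test is represented by $n_i\lambda+\epsilon\vartheta_i^\bullet$. Transport the two lifts by $\exp(\pm\frac\epsilon2\operatorname{ad}\theta)$. Their difference is $\epsilon o_i+\epsilon^2[\theta,\bar V_i]$, where $o_i=[V_i]+[\theta,\xi_i]$ lies in $\mathcal F$. Its pairing with the test is $n_i\lambda([\theta,\bar V_i])+\bar\vartheta_i(o_i)$. Integration by parts gives
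\begin{equation}\label{eq:first}
\langle\delta,\varphi\rangle=\res_s\Res\Big(\Theta\wedge\bar\chi+\sum\bar\vartheta_i\wedge[\nu_i]\Big),
\end{equation}
where, on each chart and with divergences taken for $\omega\wedge ds$,
\begin{align*}
\chi&=\sum(L_{\xi_i}+\dv\xi_i)\vartheta_i+(L_{V_i}+\dv V_i)(n_i\lambda)\\
&=\sum\big(L_{\xi_i}+(E-N)f_i+\partial c_i\big)\vartheta_i+n_i(d\psi_i-N\nu_i)+\iota_Ed(n_i\nu_i).
\end{align*}
Formula \eqref{eq:first} holds for every test, and for any cover and cochains. The second expression for $\chi$ is defined over $B$, and it lies in $d(\sum n_i\psi_i)+B[1/g\Phi]\,d\LL$.

\smallskip\noindent\textbf{Step 2: The jump of $\chi$.} Admissibility gives $\res_s\Psi=0$. Hence $\Psi=-\partial\Xi$ and $\Psi'=(E-2N)\Xi$ for some $\Xi\in B\otimes\mathbb D$. We claim that $[\chi]$ is basic and that
\begin{equation}\label{eq:jump}
\res_s[\chi]=(L_E-N)\varpi,\qquad \varpi=\res_s\Big(\sum\big(n_i[\nu_i]+f_i[\vartheta_i]\big)+2\Xi\,dG_2+G_2\,d\Xi\Big),
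\end{equation}
with $\varpi$ basic. It suffices to check this on small $E$-invariant analytic surfaces away from the poles. There we may choose $\omega$, and a function $H$ with $(E+N)EH=G_1$ and $\partial EH=G_2$. Then $[\vartheta_i]+L_\theta(n_i\lambda)=m_i\lambda$ for some $m_i$. Admissibility reads $\sum(L_{\xi_i}+\dv\xi_i)(n_i\lambda)=0$. Applying $L_\theta$ to it gives
\[[\chi]=\sum(L_{\xi_i}+\dv\xi_i)(m_i\lambda)+(L_{o_i}+\dv o_i)(n_i\lambda).\]
For $\zeta=fE+c\partial$ one has $(L_\zeta+\dv\zeta)(n\lambda)=(L_E-N)(nf\lambda)+\partial(nc\lambda)$. So $[\chi]$ is basic, and $\res_s[\chi]$ is the image under $L_E-N$ of
\[\res_s\sum(m_if_i\lambda+n_i\iota_{o_i}\omega)=\res_s\Big(\sum\big(n_i[\nu_i]+f_i[\vartheta_i]\big)+2\Psi\,d(E+N)H+\Psi'd\partial H+\theta(\Psi)\lambda\Big).\]
Integrate by parts in $s$ and use $(\partial\theta)(\Xi)\lambda=G_2\,d\Xi-(E\Xi)\,d\partial H$. The last three terms become $2\Xi\,dG_2+G_2\,d\Xi$, which proves the claim.

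By $(*)$, $\varpi$ is a coboundary $\varpi^0-\varpi^1$. The $\varpi^\bullet$ can be taken tame. Indeed, $\pi=\res_s(\Xi G_2)$ satisfies $(E-N)\pi=\res_s\sum n_i[\psi_i]$, so it is a coboundary too, and $\varpi-d\pi$ has values in the direct summand $B\,d\LL$ of $\Omega^1_B$. As $\varpi$ is basic, $\iota_E\varpi^0=\iota_E\varpi^1$ is a polynomial. Finally, $\beta=\res_s\chi^\bullet+(N-L_E)\varpi^\bullet$ does not depend on the chart, so it has no pole.

\smallskip\noindent\textbf{Step 3: The cochain $k$ drops out.} Put $\upsilon^\bullet=k^\bullet\eta^\bullet$. In general, \eqref{eq:first} holds with $\nu_i-f_i\upsilon$ and $\vartheta_i-n_i\upsilon$ in place of $\nu_i$ and $\vartheta_i$. This changes $\chi$ by $-\Psi\,\iota_Ed\upsilon-\iota_Ed(\Psi\upsilon)$. The first term of \eqref{eq:first} thus changes by
\[-\res_sG_2\big(\Xi\,d\bar\upsilon+d(\Xi\bar\upsilon)\big)\equiv\res_s(2\Xi\,dG_2+G_2\,d\Xi)\wedge\bar\upsilon .\]
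In the second term, the part quadratic in $\upsilon$ has the factor $\res_s\Psi=0$. Since $\bar\vartheta\wedge[\upsilon]+[\vartheta]\wedge\bar\upsilon$ is a coboundary, the linear part is $\res_s\sum(n_i[\nu_i]+f_i[\vartheta_i])\wedge\bar\upsilon$. The total change is $\varpi\wedge\bar\upsilon$. On the other hand,
\[\Theta_0\wedge(L_E-N)\bar\varpi\equiv-(\Gamma\eta+[\upsilon])\wedge\bar\varpi^\flat\equiv-\Gamma\eta\wedge\bar\varpi^\flat+\bar\upsilon\wedge\varpi .\]
The terms in $\upsilon$ cancel. We obtain \eqref{eq:class} with $\beta_0=-\bar\varpi$, $\beta_i=\res_s(s^i\bar\chi)$ for $i\geq1$, and $\gamma=\res_s\sum\bar\vartheta_i\wedge[\nu_i]$.
\end{proof}

\subsection{Rigid classes}

Since $Eg=w$, a representative of a class $\cc$ can be reduced, modulo the image of $L_E$, to $\alpha/g$ with $\alpha\in\Omega^2_B[1/w\Phi]$. Let $\tau$ be the restriction of $\iota_E\alpha/w$ to $\{g=0\}$. On an invariant surface, the residue of $\cc$ at a point is the sum of the residues of $\tau$ along the branches of $\{g=0\}$, provided $w$ vanishes identically on none of them. After inverting $l$, take $\Phi$ as a coordinate on $\{g=0\}$ in place of one component of $b$. Then
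\begin{equation}\label{eq:tau}
\tau=k\,\frac{d\Phi}{\Phi}+\sum_{i\geq1}\frac{\tau_i}{\Phi^i}+(\text{an exact form})+(\text{a form polynomial in }\Phi),
\end{equation}
where $k$ and the $\tau_i$ involve neither $\Phi$ nor $d\Phi$.

\begin{definition}
The class $\cc$ is \emph{rigid} if all the $\tau_i$ vanish.
\end{definition}

For a rigid class, the residue on an invariant surface transverse to $Z$ depends only on the point of intersection. It equals $k$ where $wl\neq0$, and the statement extends by continuity to the other smooth points of $Z$.

\begin{lemma}\label{lem:structure}
Assume that $B$ has no auxiliary variable and that $\cc$ has bidegree zero.
\begin{enumerate}
\item If $\cc$ is rigid, then $d\tau$ has no pole along $\Phi=0$.
\item If $d\tau$ has no pole along $\Phi=0$, there are constants $C_1,C_2$ with the following property. Let $X$ be a cone or a weighted plane mapping equivariantly to $\operatorname{Spec}B$, whose vertex is isolated in the preimage of $Z$. Then
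\[\Res_X\cc=C_1\deg X+C_2\operatorname{length}\big(\widehat\OO_X/(g,\Phi)\big).\]
Here $\deg X$ depends only on $X$, and equals $1/pq$ for the plane with weights $p,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show that $k$ is constant. The variety $Z\setminus\{l=0\}$ is smooth, and $E$ is tangent to it only where $w=Ea=0$, which has codimension two. Being a residue, $k$ is regular outside this locus, hence on all of $Z\setminus\{l=0\}$. Its first degree is zero, so it depends only on the components of $l$. Now take an invariant surface on which all components of $b$ vanish, transverse to $\{g=w=0\}$. By perturbation, its residue is $9k$ when $l\neq0$. This residue stays regular as the components of $l$ vary. So $k$ is a polynomial of bidegree zero.

(2) Near a general point of $Z$, take analytic coordinates in which $E=\partial/\partial t$ and $\{g=0\}=\{t=0\}$. Modulo the image of $L_E$, the class $\iota_Ed\cc$ is that of $-d\tau/t$, which is zero. Hence $\iota_Ed\cc=L_E\zeta$ at the generic point of $Z$. Here $\zeta$ is algebraic, since it is found by lowering the pole order in $g$. No divisor of $Z$ is invariant, so $(*)$, applied in codimension three, shows that $\zeta\in H^2_Z(\Omega^2_B)$. By $(*)$ again, $\zeta$ is basic. Then $\iota_Ed(\cc-\zeta)=0$, so $L_Ed(\cc-\zeta)=0$, and $\cc-\zeta$ is closed.

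The complex $H^2_Z(\Omega^\bullet_B)$ computes de Rham cohomology with supports in $Z$, shifted by two. In degree four the latter is spanned by the class of $Z$. So $\cc-\zeta$ is $C_2\,dg\wedge d\Phi/(g\Phi)$ plus an exact class, which gives the second term.

A representative of $\zeta$ satisfies $\iota_E\zeta=[\alpha]$, and $\iota_E\alpha^0=\iota_E\alpha^1$ is a polynomial of bidegree zero, hence a constant $C_1$. On a surface, $\zeta=\eta^1\wedge[\alpha]$ is cohomologous to $(\eta^1-\eta^0)\wedge\alpha^0=C_1\eta^1\wedge\eta^0$. The class of $\eta^1\wedge\eta^0$ is the extension class of $\Omega^2\xrightarrow{\iota_E}\Omega^1\xrightarrow{\iota_E}\OO$ on the punctured surface. We call its residue $\deg X$, with the sign fixed by the case of planes.
\end{proof}

Let $\mathcal C_0(J')$ be the span of the classes of the balanced admissible tests over $\LL$ with coefficients in $\LL_{J'}$, and of the balanced $\Omega_i(r,r')$ with $i\geq1$ and $r,r'\in\LL_{J'}$. The next result is the heart of the proof.

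\begin{proposition}\label{prop:rigid}
Let $B$ have no auxiliary variable, and let each generator have $n$ components of distinct positive weights. If $n$ is large in terms of $J'$, and $N$ is large, then a rigid class $\cc\in\mathcal C_0(J')$ has residue zero on every cone.
\end{proposition}

\begin{proof}
\textbf{Step 1: Varying the weights.} The forms in \eqref{eq:class} are defined over $\LL$, so $\cc$ makes sense in other weight systems. Let $B'$ have three components for each generator, with indeterminate weights. The regularity of $d\tau$ along $\Phi=0$ in $B'$ is a set of rational identities in these weights, of degree bounded in terms of $J'$. It holds whenever $B'$ is obtained from $B$ by setting components to zero. For $n$ large it therefore holds identically.

We may give weight zero to a component of $l$. Indeed, $E^{-1}$ is only applied to polynomials of first degree $10-4i\neq0$, and their monomials keep positive weights.

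Let $p\neq q$ be positive integers. Consider two weighted planes mapping to such a $B'$.
\begin{itemize}
\item $X_1$ has as coordinates two components of $h$, of weights $p,q$. All other variables vanish on it.
\item $X_2$ has coordinates $g,a$, of weights $p$ and $p'=9q$. On it $h=g/p$, $b=a/p'$, $l=1$, and $z_{ij}$ is the coefficient of $c_i/\ell$ after which it was named.
\end{itemize}
Their lengths are $9$ and $1$. Lemma \ref{lem:structure} gives
\begin{equation}\label{eq:nine}
\Res_{X_1}\cc=9\Res_{X_2}\cc .
\end{equation}
On $X_1$ one has $\Gamma=0$. By \eqref{eq:class}, the left-hand side is a rational function of $(p,q)$ whose denominator is a product of factors $p$, $q$, $p-q$ and $ip+jq$ with $i,j\geq0$ and $i+j\in\{2,6\}$. Put $W=p+p'$. It follows that \emph{$\Res_{X_2}\cc$ has no pole along $W=0$ or $W=N$.}

\smallskip\noindent\textbf{Step 2: The residue on $X_2$.} It is enough to compute it for $(p,q)$ in a grid whose size depends on $J'$. For $N$ large, $X_2$ has a finite cover that is a cone. To get one, add $m$ variables of weight one and $m$ general equations of weights divisible by $pp'$, with sum $N+W+m$. Residues get multiplied by the degree of the cover, which we omit. We may thus compute $\langle\delta,\varphi\rangle$ with any cochains we like.

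Let $\mathfrak a=(g,a)\subset\C[g,a][[s]]$. Both $\mathfrak a$ and $(\Delta,\Pi)$ are $\DD$-stable, and they agree at $s=0$, so they are equal. As $\mu\in\mathfrak a$, Lemma \ref{lem:cochains} shows that the class of $G_2$ vanishes. Hence
\[H=\pm\frac1{W(N-W)\,ga},\]
and the deformation is constant in $s$. In particular $\Omega_i=0$ for $i\geq1$. The module $T$ has a basis $e_0,e_1,e_2$ with anchors $\partial,gE,aE$, given by monomial cochains independent of $s$. One has $D=\pm(ae_1-ge_2)$ and $\delta e_0=0$.

Modulo $4$, the first degrees of $g,a,e_1,e_2,\xi_0,\xi_2,\xi_3$ are $1$, and those of $s,e_0,\xi_1$ are $0$. By the choice of the $z_{ij}$, one has $c_i\in\mathfrak a^5$ for $i\neq1$. Hence, modulo $\mathfrak a^3T$, we have $\xi_1=e_0$, and $\xi_0,\xi_2,\xi_3$ are combinations of $e_1,e_2$ over $\C[s]$. The coefficients are read from the linear parts of $\Upsilon$ and $\tilde g$. They do not depend on $p,p'$: the linear part of $\Upsilon$ is $-a$ for degree reasons, and that of $\tilde g$ is then determined by $\DD\Delta\in(\Pi)$.

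Formula \eqref{eq:first} with monomial cochains is invariant under rescaling $g$ and $a$ separately. With \eqref{eq:leibniz}, this shows that the terms in $\mathfrak a^3T$ do not contribute. So $\langle\delta,\varphi\rangle$ is the pairing of $\delta e_1,\delta e_2$ with two linear forms $\varphi',\varphi''$ independent of $s$, and only the following terms of these forms matter:
\[\varphi'(e_1)=t_1\,ga,\qquad\varphi'(e_2)=t_2\,a^2,\qquad\varphi''(e_1)=t_3\,g^2,\qquad\varphi''(e_2)=t_4\,ga .\]
They are coefficients of fixed differential polynomials. So $t_2$ is a Laurent polynomial in $p'$ alone, and $t_3$ is one in $p$ alone.

The coefficient of $g^2a^2$ in $\res_s\Psi=0$ gives $t_1-t_2=t_4-t_3$. The volume of $e_0,e_1,e_2$ is a constant, which lifts, so the matrix of $\delta$ has trace zero. We may therefore assume $t_1=t_2$ and $t_4=t_3$. Then $\varphi'$ and $\varphi''$ are $t_2a$ and $t_3g$ times the $E$-component of the anchor. If $\xi$ has anchor $fE$, the anchor $oE$ of $\delta\xi$ satisfies $(E-N)o=\theta((E-N)f)$, as one sees by taking divergences. Hence $\Res(o\,(Er)\,\omega)=\Omega((N-E)f,r)$. Altogether,
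\[\Res_{X_2}\cc=\pm\frac{(N-p)(N-p')}{W(N-W)}\big(F_2(p')-F_3(p)\big),\qquad F_i(v)=\frac{t_i(v)}{v(N-v)} .\]

\smallskip\noindent\textbf{Step 3: Conclusion.} By Step 1, $F_2(v)=F_3(-v)=F_3(N-v)$. A periodic rational function is constant, so $F_2=F_3$ is a constant and $\Res_{X_2}\cc=0$. By \eqref{eq:nine}, $\Res_{X_1}\cc=0$ for all $p\neq q$. Apply Lemma \ref{lem:structure} in $B$ to two planes of type $X_1$ with different products $pq$. We get $C_1=C_2=0$.
\end{proof}

\subsection{Existence of the cone: proof of Theorem \ref{thm:cone}}

\subsubsection{The weight system}\label{sss:constants}
The following choices are made in order.
\begin{enumerate}
\item Without auxiliary variables, the coefficients of balanced tests and the arguments of balanced $\Omega_i$ have bidegrees in a finite set $\Sigma$. They are polynomials of degree at most some $d_0$. Auxiliary variables will have the bidegrees $\deg D-e$, for $e\in\Sigma$.
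\item For balanced tests and balanced $\Omega_i$ that are linear in auxiliary variables, only boundedly many powers of $s$ occur. Choose $d_1\geq d_0$ that bounds, in \eqref{eq:class}, the degrees, the pole orders, and the order of the derivatives coming from the model. Put $J=10d_1$.
\item A \emph{small subspace} of $\operatorname{Spec}B$ is spanned by $2d_0+2$ components of each generator. Let $m$ be the number of monomials of degree $\leq d_1$ on it. Put $J'=J+2m$.
\item Each generator gets $n$ components, where $n$ is large enough for Proposition \ref{prop:rigid}. We also want $\LL_{J''}\to B$ to be injective for a large $J''$. Then a balanced admissible test over $B$ with coefficients in $\LL_{J'}$ comes from one over $\LL$. Let $B_0$ be the ring generated by the components.
\item For each $e\in\Sigma$ and each $0\leq j<m$ we take as many auxiliary variables, labelled $(e,j)$, as the dimension of $B_0$ in bidegree $e$.
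\item Take integers $1\ll Q\ll M\ll A$ with $M(Q-2)\mid A$. A variable of bidegree $(i,j)$ and \emph{offset} $o$ has weight
\[ i(2A+Q)+j(A+1)+Mo .\]
The components of $h$ have offsets $-1,0,\dots,n-2$, and those of the other generators $0,\dots,n-1$. An auxiliary variable labelled $(e,j)$ has offset $o_0+j$, where $o_0=C_0A/M$. The positive integer $C_0$ depends only on $\Sigma$, and is such that all weights are $\geq A$.
\end{enumerate}
The integer $N$ is chosen last. Let $x,y$ be the components of $h$ of offsets $-1,0$, and let $l_0,b_0$ be the components of $l,b$ of offset $0$. Put $y'=yl_0$. The weights of $y$ and $l_0$ are coprime.

Let $\mathcal C=\bigoplus_{j}\mathcal C_j$, with $\mathcal C_0=\mathcal C_0(J')$. For $1\leq j\leq j_0$, the space $\mathcal C_j$ is spanned by the classes of all balanced admissible tests and all balanced $\Omega_i$ of degree $j$ in the auxiliary variables. The bound $j_0$ depends only on $C_0$ and is specified in \S\ref{sss:estimates}. The dimension of $\mathcal C$ is bounded independently of $N$. We fix representatives of these classes, linearly and respecting all degrees.

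\subsubsection{The target}
We now describe the residues that we want the cone to have.

\begin{lemma}\label{lem:target}
There is a linear form $\Lambda$ on $\mathcal C_1$ such that:
\begin{enumerate}
\item $\Lambda$ vanishes on rigid classes, on the classes of tests, and on the $\Omega_i$ with $i\geq1$;
\item if $r\in B_0$ has bidegree in $\Sigma$ and $\Lambda$ kills all balanced $\Omega_0(Y,r)$, then $r\in\LL_{J'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an auxiliary variable $Y$, a small subspace, and a point $P$ of it where $g=w=a=0$ and $l\,Ea\neq0$. Let $W$ run over the weights of the monomials of degree $\leq d_1$ on that subspace, and put $N'=N-\wt Y$. Choose also a generator $v$, with components $v_p$ indexed by their weights. Finally choose a vector $k=\sum k_p\,\partial/\partial v_p$ such that
\begin{equation}\label{eq:moments}
\sum_pk_p\,p^j=0,\qquad\sum_p\frac{k_p\,p^j}{N'-p-W}=0\qquad\text{for all $W$ and }0\leq j\leq J .
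\end{equation}
Let $e$ be the direction of a component of $h$ in the small subspace. Using the $\C^*$-action, consider the map
\[(t,z,\sigma_1,\sigma_2)\longmapsto t\cdot\big(P+ze+\sigma_1\,\partial/\partial Y+\sigma_2k\big).\]
The surface $\sigma_1=\sigma_2=0$ is transverse to $Z$ at $(t,z)=(1,0)$. Write the pull-back of $\iota_E\cc$ as $I\,dz+I_1d\sigma_1+I_2d\sigma_2$, and put
\[\Lambda_Y(\cc)=\Res_{(1,0)}\Big(\frac{\partial I_2}{\partial\sigma_1}-\frac{\partial I_1}{\partial\sigma_2}\Big)\Big|_{\sigma_1=\sigma_2=0}\frac{dt}t\wedge dz .\]

Compare the two surfaces obtained by substituting $(\sigma_1,\sigma_2z)$ and $(\sigma_1z,\sigma_2)$ for $(\sigma_1,\sigma_2)$. Then $\Lambda_Y(\cc)$ is the coefficient of $\sigma_1\sigma_2$ in the difference of their residues. If $\cc$ is rigid, the first residue does not depend on $\sigma_2$ and the second does not depend on $\sigma_1$. So $\Lambda_Y(\cc)=0$.

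The functions coming from the model do not depend on $\sigma_1$. By the first condition in \eqref{eq:moments}, their $\sigma_2$-derivatives vanish at $t=1$ to an order that kills all residues. Hence $\Lambda_Y$ vanishes on the terms of \eqref{eq:class} that lie in $B[1/g\Phi]\,d\LL\wedge d\LL$, as well as on exact forms. For the class of a test, tameness leaves only terms $\Gamma\eta\wedge(N-L_E)^{-1}(r\,dE^jv)$. As $\Gamma$ has simple poles, such a term contributes a multiple of
\[\sum_pk_p\,p^j\big((N'-p-E)^{-1}\partial r/\partial Y\big)(P),\]
which is zero by \eqref{eq:moments}.

For $\Omega_i$ with $i\geq1$, we get the residue of $K_i$ times a regular form. On our surface the maximal ideal of $P$ is $\DD$-stable, since it contains $\mu$. So it equals $(\Delta,\Pi)$, the class of $G_2$ vanishes, and this residue is zero. Thus $\Lambda_Y$ satisfies (1).

Finally, $\Lambda_Y(\Omega_0(Y,r))$ is a non-zero constant times
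\[\sum_pk_p\sum_W\frac{r_W(p)}{N'-p-W},\]
where $r_W(p)$ is the value at $P$ of the part of weight $W$ of $\partial r/\partial v_p$. Suppose this vanishes for all choices. Then, for $m$ values of $N'$, the expression
\[\sum_Wr_W(p)\prod_{W'\neq W}(N'-p-W')\]
is a polynomial function of $p$ of degree $\leq J+m$. It has degree $<m$ in $N'$. Interpolating and setting $N'=p+W$, we see that $r_W(p)$ is a polynomial in $p$ of degree $\leq J'$.

Let now $k$ be any vector with $\sum k_pp^j=0$ for $j\leq J'$. On each small subspace, each weight component of $k(r)$ vanishes on the linear space $\{g=w=a=0\}$, hence on its translates under $\C^*$. Any $d_0+1$ general translates are defined by jointly independent linear forms. The ideal of their union thus contains no non-zero polynomial of degree $\leq d_0$. So $k(r)$ vanishes on all small subspaces, and $k(r)=0$. This means that $r\in\LL_{J'}$.

There are enough auxiliary variables to assign a separate $Y$ to each member of a basis, chosen among the forms $r\mapsto\Lambda_Y(\Omega_0(Y,r))$, of their span. The sum of the corresponding $\Lambda_Y$ is the required $\Lambda$.
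\end{proof}

We extend $\Lambda$ by zero to the other $\mathcal C_j$.

\subsubsection{Special arcs}
Put $\varsigma=t^M$, and fix an integer $r_0$. A \emph{special arc} in $\{g=0\}$ is given by
\[v=t^{\wt v}F_v(\varsigma)\quad(v\neq x,b_0),\qquad\Phi=t^{9(2A+Q)}\varsigma^{\,o_0+r_0}F(\varsigma),\]
where $F(0)\neq0$, $F_y(0)=F_{l_0}(0)=1$, and the other $F_v(0)$ vanish. Solving for $b_0$ and $x$ gives series of the same shape, and $F_x$ has a simple zero. So the arc sweeps out, under $\C^*$, a smooth formal surface transverse to $\{x=0\}$ along a fixed ray.

\begin{lemma}\label{lem:arcs}
One can choose $r_0$ independently of $Q,M,A,N$ so that a class of $\mathcal C_0$ or $\mathcal C_1$ is rigid as soon as $\tau$ has the same residue on all special arcs.
\end{lemma}

\begin{proof}
Rescaling $F$ shows that each $\tau_i/\Phi^i$ in \eqref{eq:tau} has residue zero on all special arcs. Factor out of $\tau_i$ the form $dt/t$ and the power of $t$ given by its bidegree. Since $F$ is arbitrary, what remains has order $>o_0+r_0$ in $\varsigma$ on every special arc.

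Write $\tau_i=\sum u_v\,dv$. The denominators of the $u_v$ are powers of $wl$, which have order zero in this normalization. Their numerators lie in a fixed finite-dimensional space of polynomials. Choose the $F_v$ algebraically independent over $\C(\varsigma)$. Then $u_vt^{\wt v}$, if non-zero, has order at most $o_0$ plus a constant. Now vary $F_v$ infinitesimally by $\varsigma$, and then by $\varsigma^2$. The second variation of $\tau_i$, minus $\varsigma$ times the first, is $Mu_vt^{\wt v}\varsigma^2dt/t$. For $r_0$ large this forces $u_v=0$.
\end{proof}

\subsubsection{Construction of the cone}

\begin{lemma}\label{lem:cone}
For infinitely many $N$ there is a cone $R$, quotient of $B$, whose residue on $\mathcal C$ is $\Lambda$. The map $B\to R$ is bijective up to a weight that tends to infinity with $N$. The divisor $\{x=0\}$ is a reduced union of rays on which $y'\neq0$. On each branch of $\{g=0\}$, the order of $\Phi$ in $t$ is at most $9(2A+Q)+M(o_0+r_0)$.
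\end{lemma}

\begin{proof}
The residues along special arcs form an irreducible constructible subset of $\mathcal C^*$. Let $\mathcal V$ be the span of its differences. The sum of $\dim\mathcal C$ copies of this subset is dense in a coset of $\mathcal V$. So the sum of $2\dim\mathcal C$ or more copies is a whole coset.

Rescaling by the first degree preserves $\tau$ and moves the ray of the special arcs. In this way fix at least $2\dim\mathcal C$ distinct \emph{special rays}, each with its family of arcs. Their number can be chosen independently of $N$.

Let $N_1$ be a large multiple of all the weights. In the hyperplane $\{x=0\}$, take $\dim B-2$ general equations $P_j$ of weight $N_1$ through the special rays. They define a reduced union of rays. On the non-special ones, neither $y'$ nor the term of lowest weight of $\Phi|_{g=0}$ vanishes. Put
\[N=(\dim B-2)N_1-\sum_v\wt v,\qquad R=B/(P_j+xP_j'),\]
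with $P_j'$ of weight $N_1-\wt x$. The special rays have trivial stabilizer. For $N_1$ large we can therefore prescribe the jets of the $P_j'$ along them, so that $R$ contains given special arcs up to any fixed order. The order needed to determine the residues is bounded independently of $N$. If the $P_j'$ are otherwise general, $\operatorname{Spec}R$ is smooth where $x\neq0$ by Bertini's theorem. It is smooth along the rays by transversality. So $R$ is a cone, by adjunction.

The branches of $\{g=0\}$ correspond to the rays of $\{x=0\}$. On a non-special branch, $\tau$ is $dt/t$ times a power series in $\varsigma$. This is because $\tau$ has bidegree zero, the offsets of the variables other than $x$ are $\geq0$, and $w,\Phi$ have minimal order. Its residue thus depends only on the ray, and not on the $P_j'$. It vanishes on $\mathcal C_j$ for $j\geq1$, since auxiliary variables have positive offsets.

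Consequently, the residues of the cones so obtained fill a coset of $\mathcal V$. The annihilator $\mathcal V^\perp\subset\mathcal C$ is graded, because the auxiliary variables can be rescaled on special arcs. On $\mathcal V^\perp\cap\mathcal C_0$ the coset vanishes, by Lemma \ref{lem:arcs} and Proposition \ref{prop:rigid}. On the other $\mathcal V^\perp\cap\mathcal C_j$ it vanishes as well, as one sees by taking arcs with all $Y=0$. So the coset is $\mathcal V$ itself. By Lemmas \ref{lem:arcs} and \ref{lem:target}, it contains $\Lambda$.
\end{proof}

Fix such a cone. Item (1) of Theorem \ref{thm:cone} is clear.

\subsubsection{Estimates}\label{sss:estimates}
In this paragraph $C$ denotes constants that depend only on $C_0$. Give $s$ the weight $-A$, and call \emph{order} the resulting filtration on series with coefficients in $R[1/x]$ or $R[1/y']$, which we complete. In the series of Lemma \ref{lem:model}, each further power of $s$ raises the order by about $6A$.

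On the chart $x\neq0$, a minor of the anchor has leading term a multiple of $x^2$. On the chart $y'\neq0$ and at $s=0$, the quotient by $g$ is the product of the Laurent series fields of the branches. By Lemma \ref{lem:cone}, $1$ is a combination of $g$ and $\Phi$ with coefficients of order $\geq-CA$. The flow of $\DD$ preserves the filtration, and by \eqref{eq:flow} it turns this into the same statement for $\Delta$ and $\Pi$. On both charts, $E$ and $\partial$ therefore lift to $T$ with coefficients of order $\geq-CA$. So the classes of $G_1,G_2$ have order $\geq-CA$.

A monomial of bidegree $(i,j)$ has weight $\equiv iQ+j$ modulo $M$. Since $1\ll Q\ll M$, this congruence determines any bounded bidegree. In particular $\Gamma$ and the $K_i$ with $i\leq C$ have no component of weight zero. The other $K_i$ have positive weights. So $H$ is defined and has order $\geq-CA$. It is polynomial in $s$, because $H^1(U,\OO)$ vanishes in weights $>N$.

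The splittings on these two charts give an identification $\mathcal T/\epsilon\mathcal T\simeq T$. It differs from that of Proposition \ref{prop:formula} by a linear form on $\mathcal F$ with coefficients in $\widehat R[[s]]$. For either one, the cocycle in Step 1 of that proposition shows that $\delta\xi_i=\sum_jo_{ij}\xi_j$, with $o_{ij}\in H^1(U,\OO)[[s]]$ having coefficients of weights $\geq N-CA$. Thus $\delta$ and $\Omega$ only see polynomials of weight $\leq CA$. Their degree in the auxiliary variables is bounded, and we take this bound as $j_0$.

Now truncate the above linear form at a bounded power of $s$, beyond the pole orders of the balanced tests of degree $\leq j_0$. The pairing of $\delta$ with these tests is unchanged, and the $o_{ij}$ become polynomials in $s$ of bounded degree. Hence $\delta$ only sees tests of bounded bidegree, with a bound independent of $Q,M,A,N$. All choices can be made equivariant under the $M$-th roots of unity, acting on $s$ according to its bidegree. By the congruence, \emph{$\delta$ vanishes on the bihomogeneous tests that are not balanced, and a bihomogeneous $\Omega_i(r,r')$ vanishes unless it is balanced.}

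\subsubsection{End of the proof}
Let $I\subset B$ be the ideal of the auxiliary variables, so that $B=B_0\oplus I$. By Lemmas \ref{lem:target} and \ref{lem:cone}:
\begin{itemize}
\item $\Omega$ vanishes on $I\times I$;
\item its restrictions to $I\times B_0$ and to $\LL_{J'}\times\LL_{J'}$ do not depend on $s$;
\item the orthogonal $I^\perp\subset B_0$ of $I$ is bigraded, and its parts of bidegree in $\Sigma$ lie in $\LL_{J'}$.
\end{itemize}
The other parts of $I^\perp$ are orthogonal to $B_0$. Therefore
\[\operatorname{rank}\Omega=2\operatorname{rank}\Omega|_{I\times B_0}+\operatorname{rank}\Omega|_{I^\perp\times I^\perp}\]
is the same at $s=0$ and generically. This proves item (2) of Theorem \ref{thm:cone}.

Decompose the space of tests over $B$ according to the bidegree and the degree in auxiliary variables. The pieces are finite-dimensional, and $\delta$ is non-zero on boundedly many of them. Call \emph{main} the balanced piece without auxiliary variables. By Lemma \ref{lem:cone}, $\delta$ vanishes on all admissible tests of the other pieces. It also vanishes on the admissible tests of the main piece with coefficients in $\LL_{J'}$. On these spaces of tests, $\langle\delta,\varphi\rangle$ is thus a linear function of $(E-2N)\Psi+\partial\Psi'$. By \eqref{eq:change} and duality, we can choose $H'$, polynomial in $s$ and of weights $\geq N-c$, so that $\delta$ vanishes on all tests of the other pieces and on all tests with coefficients in $\LL_{J'}$.

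The $o_{ij}$ are defined up to multiples of the relation of $T$. By linear algebra, we can now choose them so that each coefficient of $o_{ij}$ is a linear form on $B$ that vanishes on $I+\LL_{J'}$ and is supported in a bidegree of $\Sigma$. By Lemma \ref{lem:target}\,(2), such a form is $\Omega(r,\cdot)=\theta(r)$ for a linear combination $r$ of auxiliary variables. So there are $r_{ij}\in I[s]$ with $\theta(r_{ij})=-o_{ij}$. Since $I\cdot o_{jk}=0$, formula \eqref{eq:leibniz} gives
\[\delta\Big(\xi_i+\sum_jr_{ij}\xi_j\Big)=0 .\]
The \v Cech complex of the two charts is graded, so the lifts can be chosen with the stated weights. This proves item (3) and completes the proof of Theorem \ref{thm:cone}. \qed

\section{The counterexample: proof of Theorem \ref{thm:main}}\label{sec:example}

Take $R$ as in Theorem \ref{thm:cone}, with $N\gg c$. From now on $s$ has weight zero, and $c$ may be enlarged independently of $N$.

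\subsection{The ring}
Let $V$ be $\C[s]_{(s)}$, $\C[[s]]$ or $\C[s]/(s)$. Complete $R[1/x]\otimes V$ and $R[1/y']\otimes V$ with respect to the weights. The Hamiltonian field of $H+H'$ raises weights by at least $N-c$. Its exponential is therefore an automorphism of the overlap, and it preserves $\omega$. Glue the two charts by it, and let $S_V$ be the ring of global functions.

By homological perturbation, the \v Cech complex of this gluing is equivalent to a map from the completion of $R\otimes V$ to $H^1(U,\OO)\otimes V$. This map is $\theta$, since all further terms have weights $\geq2N-c>N$. Its matrix is $\Omega$. We draw two conclusions.
\begin{enumerate}
\item Every element of weights $>c$ lifts to $S_V$, with corrections of weights $\geq N-c$. So $R_{>c}\otimes V\subset\operatorname{gr}S_V\subset R\otimes V$. Hence $S_V$ is a local domain, finite over $V[[\tilde x,\tilde y]]$, where $\tilde x,\tilde y$ lift powers of $x,y'$.
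\item Since $\Omega$ has constant rank, the cokernel has no $s$-torsion. So $S_V/sS_V=S_{\C[s]/(s)}$.
\end{enumerate}
Each of $\tilde x,\tilde y$ is invertible on one chart, so they form a regular sequence on $S_{\C[s]/(s)}$. It follows that $S_V$ is free over $V[[\tilde x,\tilde y]]$. In particular $\widehat S:=S_{\C[[s]]}$ is a complete Cohen--Macaulay domain of dimension three.

\subsection{Its derivations}
Set $\epsilon=1$ in the lifts of Theorem \ref{thm:cone}. On the overlap they differ by a section of $\mathcal F$ of weights $\geq2N-c$, plus a vector field of weights $\geq3N-c$. Recall that $H^1(U,\OO)$ vanishes in weights $>N$, and $H^1(U,T_U)$ in weights $>2N$. These differences can thus be removed weight by weight. We obtain four derivations $\tilde\xi_0,\dots,\tilde\xi_3$ of $\widehat S$.

Let $j_0,\dots,j_3\in\widehat S$ be the signed values of $\omega\wedge ds$ on the four triples of these derivations. By Cramer's rule, $\sum j_i\tilde\xi_i=0$. Up to terms of weights $\geq N-c$, the $j_i$ are the corresponding determinants in $T$. Up to sign, they are thus obtained from the coefficients $(\sigma,\tilde g,-w^4,-\ell)$ of \eqref{eq:relation} by a matrix that is the identity modulo positive weights. In particular they lie in the maximal ideal.

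\begin{lemma}
The ideal $\mathfrak j=(j_0,\dots,j_3)$ is primary to the maximal ideal.
\end{lemma}

\begin{proof}
Fix $k$ such that $x^k$ and $y^k$ have weights $>c$. In $\widehat R[[s]]$, write $x^k\tilde g$ and $y^k(w-(\wt x)\tilde g)^4$ as combinations of the determinants in $T$, with coefficients of weights $>c$. Lifting the coefficients gives elements of $\mathfrak j$ whose leading terms are powers of $x$ and of $y$. So $\mathfrak j$ contains all elements of large weight. It also contains $j_0$, which is $\pm s$ modulo positive weights.
\end{proof}

Since $\mathfrak j$ has grade three, the module $\widehat S^4/(j_0,\dots,j_3)$ is reflexive. It maps to $\Der(\widehat S)$, which is torsion-free of rank three. For $r,r'\in\widehat S$, the determinant of three of the $\tilde\xi_i$ on the functions $s,r,r'$ is $\pm j_i\{r,r'\}$, where the bracket is that of $\omega$. The brackets of elements of $R_{>c}$ have no common zero on $U$. Looking at leading terms, the brackets $\{r,r'\}$ therefore generate an ideal of height $\geq2$. So at each prime of height one, one of these determinants is a unit, and the corresponding three derivations form a basis of $\Der(\widehat S)$ there.

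Our map is thus an isomorphism in codimension one, and hence an isomorphism. We have obtained a minimal free resolution
\begin{equation}\label{eq:resolution}
0\longrightarrow\widehat S\xrightarrow{\ (j_0,\dots,j_3)\ }\widehat S^4\longrightarrow\Der(\widehat S)\longrightarrow0 .
\end{equation}

\subsection{Algebraization}
We use approximation and finite determinacy, in the manner of \cite{Artin}. Let $V=\C[s]_{(s)}$. The structure constants of the free $V[[\tilde x,\tilde y]]$-algebra $S_V$ solve a finite system of polynomial equations. An excellent ring that is henselian along an ideal has the approximation property along this ideal \cite{Popescu}. So we can approximate the constants, to any order, by solutions in the henselization of $V[\tilde x,\tilde y]$ along $(\tilde x,\tilde y)$. They define a finite algebra over an \'etale neighbourhood. Let $S'$ be its $(\tilde x,\tilde y)$-adic completion.

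The algebras $S'$ and $S_V$ have the same underlying filtered module. Their products differ by terms that raise weights by at least $k$, with $k$ as large as we wish. The graded rings $R[1/x]\otimes V$ and $R[1/y']\otimes V$ are smooth over $V$. By infinitesimal lifting, the completed localizations of $S'$ at $\tilde x$ and $\tilde y$ are isomorphic to our two charts, by maps equal to the identity up to such terms. Being free over $V[[\tilde x,\tilde y]]$, the ring $S'$ is the intersection of these localizations. It is thus defined by a gluing that differs from ours in weights $\geq k$. For $k>2N$ the two gluings are equivalent, since $H^1(U,T_U)$ vanishes in these weights. Hence $S'\simeq S_V$.

Localizing the finite algebra, we get a local ring $S$, essentially of finite type over $\C$, with completion $\widehat S$. It is a Cohen--Macaulay domain of dimension three. Since $\Der(S)\otimes_S\widehat S\simeq\Der(\widehat S)$, the minimal resolution of $\Der(S)$ has the shape \eqref{eq:resolution}, and $\Der(S)$ is free on the punctured spectrum. By Lipman's theorem \cite[Theorem 3]{Lipman}, a variety in characteristic zero is normal wherever its derivation module is free. As $S$ has depth three, it is normal. This completes the proof of Theorem \ref{thm:main}. \qed

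\end{document}
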